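\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,titlesec,url}
\usepackage[margin=1in]{geometry}

\titleformat{\subsection}[runin]{\normalfont\bfseries}{\thesubsection}{1em}{}

\newcommand{\G}{\mathbb{G}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\fD}{\mathfrak{D}}
\newcommand{\sP}{\mathscr{P}}
\newcommand{\chlam}{{\check{\lambda}}}
\newcommand{\chom}{{\check{\omega}}}
\newcommand{\Ran}{\mathrm{Ran}}
\newcommand{\Conf}{\mathrm{Conf}}
\newcommand{\Supp}{\mathrm{Supp}}
\newcommand{\Bun}{\mathrm{Bun}}
\newcommand{\IC}{\mathrm{IC}}
\newcommand{\SI}{\mathrm{SI}}
\newcommand{\str}{\mathrm{str}}
\newcommand{\eff}{\mathrm{eff}}
\newcommand{\untl}{\mathrm{untl}}
\newcommand{\disj}{\mathrm{disj}}
\newcommand{\corr}{\mathrm{corr}}
\newcommand{\pZ}{\overline{\mathcal{Z}}{}}
\newcommand{\SR}{\overline{S}{}^0_{\Ran}}
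\newcommand{\SSu}{\overline{S}{}^0_{\Supp}}
\newcommand{\sIC}{\IC^{\frac{\infty}{2}}_Z}
\newcommand{\sICR}{\IC^{\frac{\infty}{2}}_{\Ran}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Tot}{Tot}

\numberwithin{equation}{subsection}
\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\title{Supports of divisors and Zastava spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Hayash proved that $D$-modules on the compactified Zastava space which are equivariant for addition of divisors are equivalent to unital $D$-modules on the closure of the semi-infinite orbit over the Ran space. His equivalence respects factorization and matches the semi-infinite IC sheaves. We give a short proof. Both spaces map to a third, which remembers only the support of a divisor or of a finite set. One map is invisible to $D$-modules, by descent. The other satisfies the hypothesis of Quillen's Theorem A, by clearing denominators. Since disjointness is a condition on supports, the same two arguments handle factorization. As an application, we compare the semi-infinite t-structures directly, without using sheaves on Drinfeld's compactification.
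\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{Notation.} The ground field $k$ is algebraically closed of characteristic zero, and $X$ is a smooth connected projective curve. The group $G$ is semisimple and simply connected, with opposite Borel subgroups $B=TN$ and $B^-=TN^-$, simple coroots $\alpha_i$ and fundamental weights $\chom_i$. Let $\Lambda^-$ be the set of coweights $\lambda=-\sum n_i\alpha_i$ with $n_i\geq 0$, and put $|\lambda|=\sum n_i$ and $X^\lambda=\prod X^{(n_i)}$. For a dominant weight $\chlam$, the irreducible representation $V^\chlam$ comes with a highest weight vector $v^\chlam$ and an $N^-$-invariant functional $\xi^\chlam$ such that $\xi^\chlam(v^\chlam)=1$.

Test schemes $S$ are affine and of finite type over $k$, and $X_S=X\times S$. A \emph{divisor} is a relative effective Cartier divisor on $X_S$, possibly zero. We write $\fD(-)$ for the DG category of $D$-modules.

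\subsection{Two models for semi-infinite flags.} Sheaves on the semi-infinite flag variety of Feigin and Frenkel \cite{FF} are studied through models. One is the Zastava space \cite{FM,BFGM}. Its compactification $\pZ$ is a disjoint union of schemes of finite type, acted on by the monoid $\Conf$ of colored divisors. Another is the closure $\SR$ of the semi-infinite orbit in the affine Grassmannian over the Ran space. It carries Gaitsgory's semi-infinite intersection cohomology sheaf $\sICR$ \cite{Ga}.

Following an idea of Mirkovi\'c \cite{M}, Hayash showed that the first model determines the second \cite[Theorem 6.0.1]{H}. His proof sets up a general procedure for turning factorization spaces over $\Conf$ into factorization spaces over $\Ran$, by pulling and pushing along a correspondence. The pushforward is a geometric realization, which need not commute with the fiber products that define factorization. He controls this with the theory of realization fibrations \cite{St}, and he descends sheaves to $\Conf$ with a localization theorem from \cite{Cis}. The theorem then follows from a series of comparisons involving a Grassmannian over $\Conf$ and two opposite orbit closures inside it.

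\subsection{Remembering only the support.} A colored divisor and a finite set of sections each determine a closed subset of $X_S$. The definition of $\SR$ uses only this closed subset, so it makes sense over the space $\Supp$ of all such subsets. This gives two maps
\[
\pZ\overset{\sigma}{\longrightarrow}\SSu\overset{\gamma}{\longleftarrow}\SR .
\]
The map $\gamma$ is bijective locally for finite surjective covers, so $D$-modules do not distinguish its source from its target. As for $\sigma$, the points of $\pZ$ lying below a given point of $\SSu$ are the divisors which bound the poles of finitely many given meromorphic sections. Such bounds exist and can be added, so they form a directed set, and Quillen's Theorem A applies.

Both maps preserve supports. Hence the same arguments apply to tuples of points with disjoint supports, and this gives compatibility with factorization.

\subsection{Relation to earlier work.} The theorems below are due to Hayash, and the directedness of pole bounds already occurs in his proof of \cite[Lemma 6.1.3]{H}. Similar arguments are used by Barlev \cite{Bar} to compare Drinfeld's descriptions of spaces of rational maps; see also \cite[\S\S6.2--6.4]{H}. Passing all the way to rational data, however, forgets the supports which factorization refers to. The use of divisors up to equality of supports as a base of factorization goes back to Beilinson and Drinfeld \cite[\S3.4]{BD}. Sheafification for finite surjective covers was used by Gaitsgory and Lysenko \cite[\S4]{GL} to compare $\Conf$ with a part of the Ran Grassmannian of $T$. For recent work on assembling Grassmannians from Zastava spaces, see \cite{Sh}.

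Our contribution is to run the comparison through $\SSu$. This removes the general pushforward procedure, the realization fibrations, the localization theorem and the auxiliary spaces over $\Conf$. In exchange we use h-descent for $D$-modules where \cite{H} uses fppf descent. We take definitions from \cite{H}, but none of its results.

\subsection{The plan and statement of results.} Section \ref{posets} fixes the language and states the two general facts we need. Section \ref{bases} treats $\gamma$, and Section \ref{zastava} treats $\sigma$. In Section \ref{effective} we deduce the main theorem.

\begin{theorem}\label{main}
The functor $\Phi=\sigma^!\circ(\gamma^!)^{-1}$ is defined and is an equivalence
\[
\fD_{\untl}(\SR)\overset{\sim}{\longrightarrow}\fD_{\eff}(\pZ)
\]
compatible with factorization. There is a canonical isomorphism $\Phi(\sICR)\simeq\sIC$ of factorization algebras.
\end{theorem}

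Compatibility with factorization is made precise in Definition \ref{facteq}. The inverse of $\Phi$ is the equivalence of \cite{H}, and the underlying isomorphism of factorization spaces is recovered in Remark \ref{spaces}.

The sheaf $\sIC$ is defined in \cite{H} by descent from $\sICR$. In Section \ref{tstructures} we apply Theorem \ref{main} to recover its description in terms of $\pZ$ alone (compare \cite[\S7.7]{H}). That section also uses Braden's theorem and the basic properties of Gaitsgory's t-structure.

\begin{theorem}\label{texact}
The equivalence $\Phi$ identifies the semi-infinite subcategories. A unital semi-infinite sheaf $F$ is connective (resp.\ coconnective) if and only if, for every $\lambda\in\Lambda^-$, the restriction of $\Phi(F)$ to $\pZ^\lambda$ is connective (resp.\ coconnective) in the semi-infinite t-structure. The restriction of $\sIC$ to $\pZ^\lambda$ is the intermediate extension $\IC^{\frac{\infty}{2}}(\pZ^\lambda)$.
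\end{theorem}

\section{Presheaves of posets and their sheaves}\label{posets}

Every lax prestack in this paper is a presheaf of partially ordered sets, and every map is monotone.

\subsection{Strict sheaves.} For a presheaf of posets $\cY$, let $\cY_n$ be the presheaf of chains $y_0\leq\dots\leq y_n$. The \emph{straightening} $\cY_{\str}$ is the prestack sending $S$ to the geometric realization of $\cY_\bullet(S)$. Put
\[
\fD_{\str}(\cY)=\fD(\cY_{\str})=\Tot\fD(\cY_\bullet).
\]
An object is a $D$-module $A$ on $\cY_0$ with coherent isomorphisms $y^!A\simeq y'^!A$ for all inequalities $y\leq y'$.

\subsection{Two general facts.} A poset is \emph{directed} if it is nonempty and any two elements have an upper bound. For a map $f:Q\to Q'$ of posets and $y\in Q'$, put $f_{\leq y}=\{x\in Q: f(x)\leq y\}$. Directed posets are contractible, so Quillen's Theorem A \cite[\S1]{Q} gives the following.
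\begin{itemize}
\item[(A)] If every $f_{\leq y}$ is directed, then $f$ induces a homotopy equivalence of geometric realizations.
\end{itemize}
By a \emph{cover} of $S$ we mean a jointly surjective finite family of finite morphisms to $S$. A map of presheaves of sets is \emph{locally bijective} if every point of the target lifts on a cover, and any two points with the same image agree on a cover. This property is stable under base change and finite products. Our covers are h-covers, so a locally bijective map becomes an isomorphism after h-sheafification. Since $\fD(-)$ satisfies h-descent \cite[Proposition 3.2.2]{GR}, we obtain the second fact.
\begin{itemize}
\item[(B)] If $f$ is locally bijective, then $f^!$ is an equivalence on $D$-modules.
\end{itemize}

\subsection{Factorization.} In each of our examples, a point $y\in\cY(S)$ has a \emph{support}. This is a closed subset $\supp(y)\subseteq X_S$ which is monotone in $y$ and commutes with base change. For a finite set $J$, let $\cY^J_{\disj}\subseteq\cY^J$ consist of the tuples with pairwise disjoint supports, with the induced order. The factorization structure provides associative and commutative \emph{gluing maps} $\cY^J_{\disj}\to\cY$. The support of a glued point is the union of the supports, and the case $J=\emptyset$ gives the unit.

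Thus $J\mapsto\cY^J_{\disj}$ is a functor on finite sets. The contravariant functor
\begin{equation}\label{system}
J\longmapsto\fD_{\str}(\cY^J_{\disj})
\end{equation}
is lax symmetric monoidal, by external product followed by restriction to $\cY^{J\sqcup K}_{\disj}\subseteq\cY^J_{\disj}\times\cY^K_{\disj}$. A \emph{factorization algebra} in $\fD_{\str}(\cY)$ is a symmetric monoidal natural transformation from the constant one-point functor to \eqref{system}. In other words, it is an object $A$ whose pullback along each gluing map is coherently identified with the restriction of $A^{\boxtimes J}$.

\begin{definition}\label{facteq}
A map $f:\cY\to\cY'$ is \emph{factorizable} if $\supp f(y)\subseteq\supp(y)$ for all $y$ and $f$ commutes with gluing. Then $f^!$ is a symmetric monoidal natural transformation between the functors \eqref{system}. If it is an equivalence for every $J$, we call $f$ a \emph{factorizable $\fD$-equivalence}. An equivalence $\fD_{\str}(\cY')\simeq\fD_{\str}(\cY)$ is \emph{compatible with factorization} if it extends to a symmetric monoidal isomorphism of the functors \eqref{system}.
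\end{definition}

Such an isomorphism identifies the categories of factorization algebras, including all coherence data.

\begin{lemma}\label{criterion}
Let $f,g:\cY\to\cY'$ be factorizable maps.
\begin{enumerate}
\item If $f$ preserves supports and $f_{\leq y'}$ is directed for every $S$ and $y'\in\cY'(S)$, then $f$ is a factorizable $\fD$-equivalence.
\item If $f\leq g$ pointwise, then $f^!\simeq g^!$ as symmetric monoidal natural transformations.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $(y'_j)$ be a tuple with disjoint supports. If $f(y_j)\leq y'_j$ for all $j$, then $\supp(y_j)\subseteq\supp(y'_j)$, so the $y_j$ also have disjoint supports. The poset to be checked in (A) for $\cY^J_{\disj}(S)\to(\cY')^J_{\disj}(S)$ is therefore the full product $\prod_j f_{\leq y'_j}$, which is directed. This proves (1).

In (2), the pair $f\leq g$ defines maps $\cY^J_{\disj}\times\{0<1\}\to(\cY')^J_{\disj}$. They commute with base change, gluing and the inclusions of disjoint loci. Their realizations give the required homotopy.
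\end{proof}

\section{Bases of factorization}\label{bases}

We now introduce the space of supports and show that it can replace the Ran space.

\subsection{Divisors, finite sets and supports.} Let $\Conf(S)$ be the monoid of \emph{colored divisors}, that is, tuples $D=(D_i)$ of divisors indexed by the simple coroots. In \cite{H} this tuple is written $-\sum\alpha_iD_i$. We have $\Conf=\coprod_{\lambda\in\Lambda^-}X^\lambda$. Put $\supp(D)=\bigcup_i\supp(D_i)$ and $D_\chlam=\sum_i\langle\chlam,\alpha_i\rangle D_i$.

Let $\Ran(S)$ be the poset of finite, possibly empty, subsets $x_I\subseteq X(S)$. This is the unital Ran space. Write $\Gamma_{x_I}\subseteq X_S$ for the union of the graphs.

Let $\Supp(S)$ be the poset of closed subsets of $X_S$ of the form $\supp(E)$ for a divisor $E$. These subsets carry no scheme structure, and base change is by preimage. For $C=\supp(E)$ and a vector bundle $\mathcal V$ on $X_S$, we have an increasing union
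\begin{equation}\label{poles}
H^0(X_S\setminus C,\mathcal V)=\bigcup_{n\geq0}H^0(X_S,\mathcal V(nE)),
\end{equation}
because $X_S$ is quasi-compact and $E$ is locally cut out by a nonzerodivisor. In particular, a map of vector bundles is determined by its restriction to $X_S\setminus C$.

\subsection{The semi-infinite orbit closure.} Let $\sP$ be a $G$-bundle on $X_S$ with a trivialization $\beta$ away from $C\in\Supp(S)$. Transporting $v^\chlam$ and $\xi^\chlam$ by $\beta$ gives maps
\[
\cO\xrightarrow{\;v_\beta^\chlam\;}V^\chlam_{\sP}\xrightarrow{\;\xi_\beta^\chlam\;}\cO\qquad\text{over }X_S\setminus C.
\]
Let $\SSu(S)$ be the set of isomorphism classes of triples $(C,\sP,\beta)$ for which every $v^\chlam_\beta$ extends to $X_S$. By \eqref{poles}, these triples have no nontrivial automorphisms. The support of a triple is $C$, and the order is given by enlarging $C$ and restricting $\beta$.

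To glue triples $(C_j,\sP_j,\beta_j)$ with disjoint supports, take $\sP_j$ over the complement of $\bigcup_{l\neq j}C_l$ and identify these bundles on overlaps using the $\beta_j$. The unit is the trivial bundle with $C=\emptyset$.

The usual semi-infinite orbit closure, with its unital and factorization structures, is by definition
\[
\SR=\Ran\times_{\Supp}\SSu,
\]
where $\Ran\to\Supp$ sends $x_I$ to $\Gamma_{x_I}$. Its \emph{unital category} is $\fD_{\untl}(\SR)=\fD_{\str}(\SR)$. Let $\gamma:\SR\to\SSu$ be the projection.

\begin{proposition}\label{gamma}
The map $\gamma$ is a factorizable $\fD$-equivalence.
\end{proposition}
\begin{proof}
We first show that $\Ran_n\to\Supp_n$ is locally bijective for every $n$. Consider a chain $C_0\subseteq\dots\subseteq C_n$ with $C_m=\supp(E_m)$. We may assume that $S$ is connected, so that $E_m$ is a map $S\to X^{(d_m)}$. After base change along the finite surjections $X^{d_m}\to X^{(d_m)}$, each $E_m$ is a sum of graphs. Let $x_{I_m}$ be the set of sections occurring in $E_0,\dots,E_m$. Then $x_{I_0}\subseteq\dots\subseteq x_{I_n}$ lifts the chain.

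For local injectivity, cover $S$ by its reduced irreducible components. When $S$ is integral, the graphs of the elements of $x_I$ are exactly the reduced irreducible components of $\Gamma_{x_I}$. Hence $\Gamma_{x_I}$ determines $x_I$.

Disjointness depends only on supports. So the map induced by $(\SR)^J_{\disj}\to(\SSu)^J_{\disj}$ on $n$-chains is a base change of $(\Ran_n)^J\to(\Supp_n)^J$, and it is locally bijective. Apply (B) and totalize over $n$.
\end{proof}

\section{Zastava spaces and supports}\label{zastava}

In this section we construct $\sigma$ and check that Lemma \ref{criterion} applies to it.

\subsection{The compactified Zastava.} An $S$-point of $\pZ$ consists of a $G$-bundle $\sP$ and a $T$-bundle $\sP_T$ on $X_S$, together with maps
\[
\cO\xrightarrow{\;\kappa^\chlam\;}V^\chlam_{\sP}\xrightarrow{\;\kappa_-^\chlam\;}\chlam(\sP_T)
\]
for all dominant $\chlam$, whose composites are nonzero on every fiber of $X_S\to S$. The families $\kappa$ and $\kappa_-$ must satisfy the Pl\"ucker relations. These say that they are compatible with tensor products in the same way as $v$ and $\xi$. Recall that nowhere vanishing Pl\"ucker families $\cO\to V^\chlam_{\sP}$ (resp.\ $V^\chlam_{\sP}\to\cO$) are the same as reductions of $\sP$ to $N$ (resp.\ $N^-$); see \cite{FM,BFGM}.

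The composite for $\chom_i$ cuts out a divisor $D_i$ and identifies $\chom_i(\sP_T)$ with $\cO(D_i)$. Since the $\chom_i$ form a basis of the weight lattice, we may write a point as $z=(D,\sP,\kappa,\kappa_-)$. Here $D\in\Conf(S)$, the target of $\kappa_-^\chlam$ is $\cO(D_\chlam)$, and $\kappa^\chlam_-\kappa^\chlam$ is the canonical section $1$. Put $\supp(z)=\supp(D)$, and let $\pZ^\lambda$ be the locus where $D\in X^\lambda$.

A colored divisor $E$ acts by $E\cdot z=(D+E,\sP,\kappa,\kappa_-)$, using the inclusions $\cO(D_\chlam)\subseteq\cO(D_\chlam+E_\chlam)$. We order $\pZ(S)$ by declaring $z\leq E\cdot z$. Then $\pZ_n=\Conf^n\times\pZ$, so the \emph{effective category} $\fD_{\eff}(\pZ)=\fD_{\str}(\pZ)$ is the category of $\Conf$-equivariant $D$-modules.

The following lemma is standard.

\begin{lemma}\label{triv}
Let $z=(D,\sP,\kappa,\kappa_-)$. Over any open subset of $X_S\setminus\supp(D)$ there is a unique trivialization $\beta_z$ of $\sP$ such that $\kappa=v_{\beta_z}$ and $\kappa_-=\xi_{\beta_z}$.
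\end{lemma}
\begin{proof}
Over this open set $\kappa_-\kappa=1$ is invertible, so $\kappa$ and $\kappa_-$ are reductions to $N$ and $N^-$. Two trivializations as in the statement differ by a map to $N\cap N^-=1$, so it suffices to construct one \'etale locally. Locally we may trivialize $\sP$ so that $\kappa_-=\xi$, and write $\kappa=gv$ for a map $g$ to $G$. Then $\xi^{\chom_i}(gv^{\chom_i})=1$ for all $i$. These matrix coefficients are simultaneously invertible exactly on the open cell $N^-TN$, and their values at $n^-tn$ are the $\chom_i(t)$. Hence $g=n^-n$. Changing the trivialization by $n^-$ fixes $\xi$ and turns $\kappa$ into $v$.
\end{proof}

\subsection{Clearing denominators.} Define
\[
\sigma:\pZ\longrightarrow\SSu,\qquad \sigma(z)=(\supp(D),\sP,\beta_z).
\]
This map preserves supports, and it is monotone by the uniqueness in Lemma \ref{triv}. The factorization structure of $\pZ$ adds the divisors and glues the data $(\sP,\kappa,\kappa_-)$ along the trivializations $\beta_z$. So $\sigma$ is factorizable.

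\begin{proposition}\label{sigma}
Let $y=(C,\sP,\beta)\in\SSu(S)$. Taking the divisor of a point identifies $\sigma_{\leq y}$ with the set of $D\in\Conf(S)$ such that
\begin{equation}\label{bound}
\supp(D)\subseteq C\quad\text{and each }\xi_\beta^{\chom_i}\text{ extends to a map }V^{\chom_i}_{\sP}\to\cO(D_i).
\end{equation}
The poset $\sigma_{\leq y}$ is directed, and $\sigma$ is a factorizable $\fD$-equivalence.
\end{proposition}
\begin{proof}
Let $z$ have divisor $D$. By Lemma \ref{triv}, the inequality $\sigma(z)\leq y$ means that $\supp(D)\subseteq C$ and that the bundle of $z$ can be identified with $\sP$ so that $\kappa=v_\beta$ and $\kappa_-=\xi_\beta$ away from $C$. In that case $D$ satisfies \eqref{bound}, and $D$ determines $z$ because extensions across $C$ are unique.

Conversely, suppose that $D$ satisfies \eqref{bound}. The $v_\beta^\chlam$ extend to $X_S$ by the definition of $\SSu$. Each $\xi^\chlam_\beta$ extends to a map into $\cO(D_\chlam)$, since $\xi^\chlam$ is the restriction of a tensor product of the $\xi^{\chom_i}$ to a subrepresentation. The Pl\"ucker relations and the identity $\kappa_-\kappa=1$ hold away from $C$, hence everywhere. So $D$ comes from a point of $\sigma_{\leq y}$.

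Write $C=\supp(E)$. By \eqref{poles}, the choice $D_i=nE$ satisfies \eqref{bound} for large $n$, so $\sigma_{\leq y}$ is nonempty. If $z,z'\in\sigma_{\leq y}$ have divisors $D,D'$, then $D'\cdot z$ and $D\cdot z'$ lie in $\sigma_{\leq y}$ and have the same divisor. They are therefore equal, and give an upper bound for $z$ and $z'$. The last assertion follows from Lemma \ref{criterion}(1).
\end{proof}

\section{The effective category and the semi-infinite IC sheaf}\label{effective}

Propositions \ref{gamma} and \ref{sigma} already give the equivalence. It remains to compare $\Phi(\sICR)$ with the sheaf defined in \cite{H}.

\subsection{The two sheaves.} Gaitsgory defines $\sICR$ in \cite[\S2]{Ga} and constructs its unital and factorization structures in \cite[\S4]{Ga}. As in \cite{H}, we regard it as a factorization algebra in $\fD_{\untl}(\SR)$. This section uses nothing else about it.

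Let $\pZ_{\corr}\subseteq\pZ\times\Ran$ consist of the pairs $(z,x_I)$ with $\supp(z)\subseteq\Gamma_{x_I}$. It has the product order and componentwise gluing, and the support of a pair is $\Gamma_{x_I}$. There are factorizable maps
\[
\pZ\overset{t}{\longleftarrow}\pZ_{\corr}\overset{r}{\longrightarrow}\SR,\qquad
t(z,x_I)=z,\quad r(z,x_I)=\big(x_I,\sP,\beta_z|_{X_S\setminus\Gamma_{x_I}}\big).
\]
Hayash obtains $\sIC$ by pulling $\sICR$ back to the space of quadruples $(D,\sP,\beta,x_I)$, descending along the map which forgets $x_I$, and restricting to $\pZ$ \cite[\S4.1 and Definition 5.2.1]{H}. It is thus a factorization algebra in $\fD_{\eff}(\pZ)$ equipped with an isomorphism
\begin{equation}\label{defIC}
t^!(\sIC)\simeq r^!(\sICR)
\end{equation}
of factorization algebras in $\fD_{\str}(\pZ_{\corr})$. The proof below shows independently that such an object exists and is unique.

\subsection{The equivalence.} We can now prove the main theorem.

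\begin{proof}[Proof of Theorem \ref{main}]
By Propositions \ref{gamma} and \ref{sigma}, the functor $\Phi=\sigma^!\circ(\gamma^!)^{-1}$ is an equivalence compatible with factorization.

We have $\sigma t\leq\gamma r$. Lemma \ref{criterion}(2) gives $t^!\sigma^!\simeq r^!\gamma^!$, that is, $t^!\Phi\simeq r^!$, compatibly with factorization. So $\Phi(\sICR)$ satisfies \eqref{defIC}.

For $y\in\SR(S)$, the fiber $r^{-1}(y)$ is the directed poset $\sigma_{\leq\gamma(y)}$. Every element of $r_{\leq y}$ lies below an element of this fiber, obtained by enlarging its finite set to that of $y$. So $r_{\leq y}$ is directed, and $r$ is a factorizable $\fD$-equivalence by Lemma \ref{criterion}(1). Since $t^!\Phi\simeq r^!$, the same holds for $t$. Hence \eqref{defIC} determines $\sIC$, and $\Phi(\sICR)\simeq\sIC$ canonically as factorization algebras.
\end{proof}

\begin{remark}\label{spaces}
The proof shows that $\Phi^{-1}\simeq(r^!)^{-1}t^!$, which is the functor of \cite{H}. The space $\pZ_{\Ran}$ of \cite{H} is the straightening of $\pZ_{\corr}$ with only the inequalities that fix $x_I$ retained. For this order, $\pZ_{\corr}(S)$ is the disjoint union of the directed posets $r^{-1}(y)$. Hence $r$ induces an isomorphism $\pZ_{\Ran}\simeq\SR$ of prestacks, with no need to sheafify. It respects the factorization and unital structures, because $r$ commutes with gluing and with enlarging $x_I$.
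\end{remark}

\section{Semi-infinite t-structures}\label{tstructures}

We now apply the above to prove Theorem \ref{texact}. Both t-structures turn out to be computed by the same sheaves on the affine Zastava space. The use of Braden's theorem together with Zastava spaces follows \cite[\S3]{Ga} and \cite[\S7]{H}, where each side is instead compared with Drinfeld's compactification.

\subsection{The semi-infinite categories.} Let $\cY$ be one of $\pZ$, $\SSu$ and $\SR$. A point of $\cY$ determines a pair $(\sP,\kappa)$, where in the last two cases $\kappa$ is the extension of $v_\beta$. This pair is unchanged along inequalities and under $\sigma$ and $\gamma$. For $\mu\in\Lambda^-$, let $\cY_{=\mu}$ be the locus where the $\kappa^\chlam$ extend to subbundle embeddings $\cO(E_\chlam)\to V^\chlam_{\sP}$ for some $E\in X^\mu$. Such an $E$ is unique, so we get a map $\cY_{=\mu}\to X^\mu$.

Let $\SI(\cY)\subseteq\fD_{\str}(\cY)$ consist of the objects whose $!$-restriction to each $\cY_{=\mu}$ lies in the essential image of $\fD(X^\mu)\to\fD_{\str}(\cY_{=\mu})$. For $\SR$, this is the unital part of Gaitsgory's semi-infinite category \cite[\S\S1, 4]{Ga}. For $\pZ$, it is the category $\SI_Z^{\leq0}$ of \cite[\S7.7]{H}. The $\G_m$-monodromicity required there is automatic: on $\pZ^\lambda$, such an object is a finite extension of $*$-pushforwards of $T$-equivariant objects on strata.

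\subsection{The t-structures.} Let $Y$ be either the scheme $\pZ^\lambda$ or the prestack underlying $\SR$, with $\G_m$ acting through a regular dominant coweight. The fixed, attracting and repelling loci in the Grassmannian of $G$ are the Grassmannians of $T$, $B$ and $B^-$; see \cite[\S3]{MV} and \cite[\S1]{Ga}. For $Y$ this gives the following description.
\begin{itemize}
\item The attracting loci are the strata $Y_{=\mu}$.
\item The repelling locus $Y^-_\mu$ is where the $\xi^\chlam_\beta$ extend to surjections $V^\chlam_{\sP}\to\cO(E_\chlam)$ for some $E\in X^\mu$.
\item For $Y=\pZ^\lambda$, the fixed locus $Y^0_\mu$ is $X^\mu\times X^{\lambda-\mu}$, with coordinates $(E,D-E)$. Only those $\mu$ with $\lambda-\mu\in\Lambda^-$ occur. For $Y=\SR$, it is the space of pairs $(E,x_I)$ with $E\in X^\mu$ and $\supp(E)\subseteq\Gamma_{x_I}$.
\end{itemize}
Write $p:Y^-_\mu\to Y^0_\mu$ and $q:Y^0_\mu\to X^\mu$ for the projections.

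Consider the objects $c\in\fD(Y)$ whose $!$-restriction to each $Y_{=\mu}$ is pulled back from $Y^0_\mu$, and put
\[
c^!_\mu=c|^!_{Y^0_\mu},\qquad c^*_\mu=p_*\big(c|^!_{Y^-_\mu}\big).
\]
By Braden's theorem \cite{Br,DG}, the functor $c\mapsto c^*_\mu$ is left adjoint to $!$-pullback to $Y_{=\mu}$ followed by $*$-pushforward to $Y$. For the Ran version, see \cite[\S1]{Ga}. The semi-infinite t-structures are glued from the strata, so $c$ is coconnective (resp.\ connective) exactly when all the $c^!_\mu[-e_\mu]$ (resp.\ $c^*_\mu[-e_\mu]$) are. The normalizations are as follows.
\begin{itemize}
\item For $Y=\pZ^\lambda$, one uses the perverse t-structure on $Y^0_\mu$ and the shift $e_\mu=\dim Y-\dim Y_{=\mu}+\dim Y^0_\mu=|\lambda|+|\mu|$ \cite[\S\S7.1--7.2]{H}.
\item For $Y=\SR$, one uses $e_\mu=2|\mu|$ and a t-structure on $\fD(Y^0_\mu)$ for which the fully faithful functor $q^!$ is t-exact \cite[\S\S1--2]{Ga}.
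\end{itemize}
The intermediate extension of $\omega_{Y_{=0}}$ is the unique extension $c$ such that, for all $\mu\neq0$, the object $c^!_\mu[-e_\mu]$ lies in degrees $\geq1$ and $c^*_\mu[-e_\mu]$ lies in degrees $\leq-1$. It is $\IC^{\frac{\infty}{2}}(\pZ^\lambda)$ in the first case and $\sICR$ in the second.

\subsection{The comparison.} Let $\cZ^\mu\subseteq\pZ^\mu$ be the affine Zastava, which is the open locus where all the $\kappa^\chlam_-$ are surjective. Let $\pi:\cZ^\mu\to X^\mu$ be its projection and $s:X^\mu\to\cZ^\mu$ the section given by the fixed points.

\begin{proof}[Proof of Theorem \ref{texact}]
Membership in a stratum depends only on $(\sP,\kappa)$. So the local bijectivity in Proposition \ref{gamma} and the directedness in Proposition \ref{sigma} also hold for the restrictions of $\gamma$ and $\sigma$ to the $\mu$th strata. By (A) and (B), these restrictions induce equivalences on $\fD_{\str}$. They commute with the maps to $X^\mu$, so $\Phi$ identifies $\SI(\SR)$ with $\SI(\pZ)$.

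Let $F\in\SI(\SR)$, write $F=\gamma^!A$, and let $A_\mu$ be the restriction of $\sigma^!A$ to $\cZ^\mu$. Let $c$ be the pullback of $A$ to $Y$, so that $c$ is either $F$ or $\Phi(F)|_{\pZ^\lambda}$.

Take a point of $Y^-_\mu$ with image $y$ in $\SSu$. Its divisor $E$ satisfies \eqref{bound}, so it defines a point $z\in\sigma_{\leq y}$. By surjectivity, $z$ lies in $\cZ^\mu$, and $D-E$ is effective for every $D$ satisfying \eqref{bound}. This gives an isomorphism
\[
Y^-_\mu\simeq\cZ^\mu\times_{X^\mu}Y^0_\mu.
\]
Its inverse is $(z,E')\mapsto E'\cdot z$ for $Y=\pZ^\lambda$, and $(z,x_I)\mapsto r(z,x_I)$ for $Y=\SR$. Under this isomorphism, $p$ is the base change of $\pi$, and the inclusion of $Y^0_\mu$ is the base change of $s$. Since $\sigma(z)\leq y$ and $A$ is strict, the restriction of $c$ to $Y^-_\mu$ is the pullback of $A_\mu$. Base change now gives
\[
c^!_\mu\simeq q^!(s^!A_\mu),\qquad c^*_\mu\simeq q^!(\pi_*A_\mu).
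\]

In both cases the functor $q^![2|\mu|-e_\mu]$ is t-exact and conservative. For $Y=\SR$ this was recalled above. For $Y=\pZ^\lambda$ it holds because $q$ is smooth and surjective of relative dimension $|\lambda|-|\mu|=e_\mu-2|\mu|$. Hence $c^!_\mu[-e_\mu]$ and $c^*_\mu[-e_\mu]$ satisfy exactly the same cohomological bounds as the objects
\[
s^!A_\mu[-2|\mu|]\qquad\text{and}\qquad\pi_*A_\mu[-2|\mu|]
\]
of $\fD(X^\mu)$, which do not depend on $Y$. Every $\mu$ occurs in some $\pZ^\lambda$, so the assertion about connective and coconnective objects follows.

Finally, take $F=\sICR$. The equivalence on the open strata preserves dualizing sheaves, and the strict bounds for $\mu\neq0$ pass from $F$ to $\Phi(F)|_{\pZ^\lambda}$ by the previous paragraph. So $\Phi(F)|_{\pZ^\lambda}\simeq\IC^{\frac{\infty}{2}}(\pZ^\lambda)$, and $\Phi(F)\simeq\sIC$ by Theorem \ref{main}.
\end{proof}

\begin{remark}
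The projections from $\pZ$ and $\SR$ to Drinfeld's compactification $\overline{\Bun}_N$ both factor through the map $(C,\sP,\beta)\mapsto(\sP,\kappa)$ on $\SSu$. So $\Phi$ intertwines the two pullback functors. Gaitsgory proves that pullback identifies the global semi-infinite category with $\SI(\SR)$, t-exactly up to the shift by $\dim\Bun_N$ \cite[\S3 and Theorem 4.3.2]{Ga}. Together with Theorem \ref{texact}, this gives the corresponding statement for $\pZ$, which is \cite[Theorem 7.7.2]{H}.
\end{remark}

\end{document}
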